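# RIGID MOTION OF A CRYSTAL OF INTERACTING BROWNIAN PARTICLES AT LOGARITHMIC INVERSE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

A crystal of diameter $\varepsilon^{-1}$ formed by interacting Brownian particles in $\mathbb R^d$ moves as a rigid Brownian body if it is cold enough. Funaki's theorem to this effect requires an inverse temperature $\beta\gg\varepsilon^{-(d+6)}$. For lattice crystals filling a smooth domain, in every dimension $d\ge2$, we prove that $\beta\ge C\log(1/\varepsilon)$ suffices. This order is optimal: the logarithm of the lifetime of the crystal is determined up to constant factors, and for $\beta\le c\log(1/\varepsilon)$ no body of bounded microscopic density survives. The temperature condition is also weakened for general infinitesimally rigid crystals.

**1. Introduction.** Let $d\ge2$, and let $N$ particles in $\mathbb R^d$ move according to

$$dx_i(t)=-\frac\beta2\operatorname{grad}_iH(x(t))\,dt+dw_i(t),\qquad H(x)=\sum_{i<j}U(x_i-x_j).\tag{1.1}$$

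The $w_i$ are independent Brownian motions, and $U$ is a radial potential of finite range with a nondegenerate minimum at distance $a$. The system starts from a crystal $z$, a rigid configuration in which all interacting pairs are at distance $a$. The crystal has diameter of order $L=\varepsilon^{-1}$, and $N\asymp\varepsilon^{-d}$. We observe it at times of order $\varepsilon^{-\kappa}$, where $\kappa=d+2$.

According to Funaki [6, Theorems 3.4 and 4.3], the crystal keeps its shape on these scales, and its center and orientation converge to independent Brownian motions on $\mathbb R^d$ and $SO(d)$. His hypotheses force

$$\beta\gg N(\lambda_1\lambda_2)^{-3}\ge c\,\varepsilon^{-(d+6)},\tag{1.2}$$

where $\lambda_1,\lambda_2$ are the rigidity constants recalled in Section 2. At such temperatures even the total thermal energy $N/\beta$ tends to zero.

Our main results concern the principal example of [6], the part of the $d$-dimensional triangular lattice that lies in a dilated smooth domain. Let $\sigma_v$ be the first time at which some bond, seen from the frame of the body, is distorted by $v$. For small $v$ and all $\beta$, Theorem 3.4 gives

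$$\mathbb P(\sigma_v\le t)\le CN(1+\beta t)e^{-c\beta v^2},\qquad \mathbb P(\sigma_v>t)\le\exp\{-cN\lfloor\beta t\rfloor e^{-C\beta v^2}\}.$$

Theorem 4.2 establishes the rigid body limit under the sole condition

$$\beta\ge C_*\log(1/\varepsilon).$$

Conversely, Theorem 4.4 shows that for $\beta\le c\log(1/\varepsilon)$ the body evaporates, unless many particles pile up in a microscopic ball. In particular, at the fixed low temperature asked about in [6, Section 1], no body of bounded microscopic density persists on this time scale. Theorem 4.2 also treats general crystals, under a condition weaker than (1.2).

There are two difficulties. First, the thermal energy is now enough to break almost $N/\beta$ bonds, so the energy cannot confine the process. We control each bond separately, its fluctuation by Gaussian concentration and its mean by a gradient estimate up to the free surface. Second, the orientation has a drift. Lemma 4.1 of [6] asserts that the contribution of the forces to this drift vanishes, but this is not so in general (Remark 4.1). We prove that it averages out.

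Section 2 describes the crystals. Sections 3 and 4 contain the microscopic and the macroscopic results. The gradient estimate is proved in Section 5, and Section 6 lists what remains open.

The model, the scaling and the limit process are those of [6], and coagulation in one dimension is studied in [7]. We know of no later weakening of (1.2) for $d\ge2$. Katzenberger [12] treats diffusions forced onto a manifold in fixed dimension. The rupture of Brownian chains is studied in [1, 3], the motion of a lattice gas droplet in [9], and orientational order in equilibrium in [11].

Several of our tools are borrowed. The relaxing frame of Section 3 adapts the phase tracking of Krüger and Stannat [13]. Coupling through a common noise is used for gradient interface models by Funaki and Spohn [8], and large-scale regularity for those models is due to Armstrong and Dario [2]. The averaging uses the decomposition of Lyons and Zheng [16]. Section 5 combines Campanato's iteration with the compactness method of Avellaneda and Lin [4]; see [15] for recent Lipschitz estimates in a continuum traction problem.

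**2. Crystals and their coordinates.** Throughout, $\varepsilon$ is small, and the constants $c,C>0$ do not depend on $\varepsilon$ or $\beta$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for unnormalized Euclidean products and norms, and $\xi\wedge\xi'=\xi\otimes\xi'-\xi'\otimes\xi$.

2.1. *Assumptions.*

ASSUMPTION I. $U(x)=U(|x|)$, where $U\in C^3(\mathbb R)$ is even and vanishes on $[a_1,\infty)$. It has a unique minimum on $[0,\infty)$, at $a>0$, and $U''(a)>0$.

A *bond* is a pair $b=(i,j)$ with $|z_i-z_j|=a$, taken with one orientation. Put $e_b=z_j-z_i$ and $\nabla u(b)=u_j-u_i$, and let $\nabla^*$ be the adjoint of $\nabla$. Let $K$ act on bond fields by the matrices $K_{e_b}$, where $K_e=U''(a)a^{-2}e\otimes e$, and set $A=\nabla^*K\nabla$. A field of the form $(Xz_i+\xi)_i$, with $X\in\mathfrak{so}(d)$ and $\xi\in\mathbb R^d$, is called *rigid*.

ASSUMPTION II. The configurations $z=z^{(\varepsilon)}$ satisfy:

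(i) For $i\ne j$, either $|z_i-z_j|=a$ or $|z_i-z_j|\ge a_2$, with a fixed $a_2>a_1$.

(ii) $\sum z_i=0$, $|z_i|\le CL$, and $\varepsilon^d\sum\delta_{\varepsilon z_i}\to\rho(y)\,dy$ weakly, with $\bar\rho=\int\rho>0$.

(iii) The kernel of $A=\operatorname{Hess}H(z)$ consists of the rigid fields.

These are the assumptions of [6, Section 4.2], except that the gap $a_2>a_1$, used tacitly in [6, Corollary 3.3], is made explicit. The matrices $Q_\varepsilon=\varepsilon^\kappa\sum z_i\otimes z_i$ converge to the positive definite matrix $\bar Q=\int y\otimes y\,\rho(y)\,dy$. We choose axes in which $\bar Q=\operatorname{diag}(\bar q^1,\dots,\bar q^d)$.

Let $\mathcal E=\{u:\sum u_i=0\}$. Write the orthogonal projection of $\mathcal E$ onto $\mathfrak{so}(d)z$ as $Pu=X(u)z$, and let $\mathcal E_1$ be its kernel. For every matrix $M$,

$$\|Mz\|\asymp\varepsilon^{-\kappa/2}|M|,\qquad\|\nabla(Mz)\|\le C\varepsilon\|Mz\|,\qquad\|Mz\|_\infty\le C\varepsilon^{d/2}\|Mz\|.\tag{2.1}$$

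Let $\lambda_1$ and $\lambda_2$ be the minima over $\mathcal E_1\setminus\{0\}$ of $(u,Au)/\|\nabla u\|^2$ and $(u,Au)/\|u\|^2$. Taking $u=z$ shows that $\lambda_1\le C$ and $\lambda_2\le C\varepsilon^2$. Hence $A_\varepsilon=A+\varepsilon^2P$ satisfies

$$(u,A_\varepsilon u)\ge c\big(\lambda_1\|\nabla u\|^2+\lambda_2\|u\|^2+\varepsilon^2\|Pu\|^2\big),\qquad u\in\mathcal E.\tag{2.2}$$

2.2. *Center, orientation and deformation.* Set

$$\eta(x)=\frac1N\sum x_i,\qquad G(x)=\varepsilon^\kappa\sum x_i\otimes z_i,\qquad\Theta(G)=G(G^TG)^{-1/2}.$$

If $\det G(x)>0$, then $\theta(x)=\Theta(G(x))$ is the unique rotation minimizing $\|x-\eta(x)-\theta z\|$. This is the orientation used in [6], known in mechanics as the Eckart frame [5]. We write

$$x=\theta(x)(z+h(x))+\eta(x),\qquad h(x)\in\mathcal E_1.$$

Put $\varrho(y)=\varepsilon^{\kappa/2}\|y\|$, so that $|G(y)|\le C\varrho(y)$. Fix a closed ball around $\bar Q$ consisting of matrices with positive definite symmetric part. Choose $\varrho_0>0$ so that $G(z+y)$ lies in this ball whenever $\varrho(y)\le\varrho_0$. For such $y\in\mathcal E$,

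$$|\theta(z+y)-I|\le C\varrho(y),\qquad\|h(z+y)\|\le\|y\|.\tag{2.3}$$

If moreover $y\in\mathcal E_1$, then $G(z+y)$ is symmetric and $\theta(z+y)=I$.

2.3. *Lattice crystals.* Let $\Lambda$ be a translate, possibly depending on $\varepsilon$, of the lattice generated by vectors $\mathsf a_1,\dots,\mathsf a_d$ with $(\mathsf a_k,\mathsf a_l)=a^2(1+\delta_{kl})/2$. We assume that $a_1$ is smaller than its second neighbor distance. Bonds are oriented along the *directions* $\mathsf a_k$ and $\mathsf a_k-\mathsf a_l$, $k<l$. A *cell* is a lattice parallelepiped spanned by the $\mathsf a_k$.

Let $D$ be a bounded connected open set with $C^2$ boundary and barycenter $0$.

DEFINITION 2.1. Centered sets $Z=\{z_i\}\subset\Lambda$ are *lattice crystals of shape $D$* if the following hold uniformly in small $\varepsilon$.

(L1) $Z$ and $\Lambda\cap LD$ differ only within a bounded distance of $\partial(LD)$.

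(L2) For every $\ell$ there is $\ell'$ such that, for each $p\in Z$, a field with $(\nabla u(b),e_b)=0$ on all bonds in $B(p,\ell')$ is rigid on $Z\cap B(p,\ell)$.

Condition (L2) excludes loosely attached surface particles.

EXAMPLE 2.1. For any $D$, take the vertices of all cells meeting $LD$ and center them. The centering is a bounded shift, so (L1) holds.

To check (L2), consider first one cell. Extend $u$ multilinearly in the lattice coordinates $\xi_k$ and put $u^k=(u,\mathsf a_k)$. The bonds $\mathsf a_k$ give $\partial_ku^k\equiv0$. Thus $\partial_ku^l+\partial_lu^k$ depends on neither $\xi_k$ nor $\xi_l$, and the bonds $\mathsf a_k-\mathsf a_l$ make it vanish. So $u$ is rigid on the cell. Rigid fields that agree on a facet coincide. Finally, points of $LD$ at bounded distance are joined in $LD$ by a path of bounded length that passes from cell to cell through facets.

Call a cell *inner* if it lies in $LD$ and has its vertices in $Z$. Given $u$ on $Z$, define it at each missing vertex of a cell meeting $LD$ by evaluating the multilinear polynomial of a nearest inner cell. Let $\mathcal Iu$ be the resulting multilinear interpolant on $LD$. The operator $\mathcal I$ is linear and local, and it reproduces affine maps. Continuum derivatives are denoted by $\partial$.

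LEMMA 2.1. *Lattice crystals satisfy Assumption II, with $\lambda_1\asymp1$ and $\lambda_2\asymp\varepsilon^2$. Their graph distance is comparable to the Euclidean distance, and*

$$\|u\|\le CL\|\nabla u\|,\qquad\|u\|_\infty\le CL\|\nabla u\|_\infty,\qquad u\in\mathcal E.\tag{2.4}$$

PROOF. By (L2), a field with zero gradient near $p$ is rigid near $p$ and constant on an inner cell, hence constant near $p$. So nearby sites are joined by paths of bounded length. Since the intrinsic metric of $D$ is comparable to the Euclidean one, the claim on the graph distance and the second inequality in (2.4) follow.

For $p\in Z$ and $y\in LD$ at bounded distance from $p$, we have

$$\begin{gathered}|\mathcal Iu(y)-u(p)|+|\partial\mathcal Iu(y)|\le C\max|\nabla u(b)|,\\ |\operatorname{sym}\partial\mathcal Iu(y)|\le C\max|(\nabla u(b),e_b)|,\end{gathered}\tag{2.5}$$

with maxima over the bonds in a bounded neighborhood of $p$. Indeed, each left side vanishes when its right side does, and only finitely many local patterns occur. For the same reason, $|\nabla u|^2$ on a bond is bounded by $C\max|(\nabla u(b),e_b)|^2$ plus $C\int|\partial\mathcal Iu|^2$ over a nearby inner cell.

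Korn's and Poincaré's inequalities on $LD$, applied to $\mathcal Iu$, now give a rigid field $u'$ with

$$\|\nabla(u-u')\|^2+\varepsilon^2\|u-u'\|^2\le C(u,Au).$$

If $u\in\mathcal E_1$, then $u\perp u'$, so both $\|u\|$ and $\|u'\|$ are at most $\|u-u'\|$. With (2.1), this bounds $\lambda_1$ and $\lambda_2$ from below. Poincaré's inequality and (2.5) give the first part of (2.4). Parts (i) and (ii) of Assumption II are clear, with $\rho$ a multiple of $1_D$. □

**3. Lifetime of the microscopic crystal.**

3.1. *An equation with additive noise.* We work in two settings, with a small constant $\delta_0$.

- In the *lattice setting*, $\delta=\delta_0$ and $\mathcal G=\{y\in\mathcal E:\|\nabla y\|_\infty<\delta\}$.
- In the *general setting*, only Assumptions I and II are used, $\delta=\delta_0\lambda_1$ and $\mathcal G=\{y\in\mathcal E:\|y\|<\delta/2\}$.

In both, $y\in\mathcal G$ implies that $\varrho(y)<\varrho_0$ and that only bonded pairs interact in $z+y$. In the lattice setting this follows from Lemma 2.1.

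Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. Let $\Phi_e$ be the gradient of

$$\xi\mapsto\chi(\xi/\delta)\{U(e+\xi)-U(e)-\tfrac12(\xi,K_e\xi)\}.$$

Then $\Phi_e(0)=0$, $|\Phi_e'|\le C\delta$ and $|\Phi_e''|\le C$, with $C$ independent of $\delta$. The field $Ay+\nabla^*\Phi(\nabla y)$ is the gradient of a function $\tilde H(y)$ that equals $H(z+y)$ on $\mathcal G$. For small $\delta_0$, (2.2) gives

$$|(\nabla u,\Phi(\nabla y)-\Phi(\nabla y'))|\le\tfrac12(u,A_\varepsilon u),\qquad u=y-y'.\tag{3.1}$$

We use the time $s=\beta t/2$. With $W$ a standard Brownian motion on $\mathcal E$, consider

$$dy=-\{A_\varepsilon y+\nabla^*\Phi(\nabla y)+R(y)\}\,ds+\sqrt{2/\beta}\;\Pi\,dW\tag{3.2}$$

in two regimes.

*The frame regime* has $\Pi=1$ and $R(y)=\varepsilon^2X(y)y$. Define a rotation $O(s)$ by

$$\dot O=\varepsilon^2OX(y),\qquad O(0)=I.\tag{3.3}$$

Until $y$ leaves $\mathcal G$, the process $\bar x=O(z+y)$ satisfies

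$$d\bar x=-\operatorname{grad}H(\bar x)\,ds+\sqrt{2/\beta}\,O\,dW.$$

Continuing with this equation after the exit, we obtain a realization of the centered process $x-\eta(x)$.

In the lattice setting we modify $R$ outside $\mathcal G$. We project $X(y)$ and each $y_i$ radially onto balls of radii $C\delta$ and $C\delta L$, multiply as before, and subtract the mean. By (2.1) and (2.4), this leaves $R$ unchanged on $\mathcal G$.

*The slice regime* has $\Pi=1-P$, $R(y)=-P\nabla^*\Phi(\nabla y)$ and $y(0)\in\mathcal E_1$. This is the Langevin dynamics of $\tilde H$ on $\mathcal E_1$, where $\tilde H$ is uniformly convex by (3.1). Its law converges to the probability measure $\nu\propto e^{-\beta\tilde H}dy$ on $\mathcal E_1$.

In all cases $(R(y),y)=0$. In the lattice setting, (2.1) and (2.4) give, in both regimes,

$$\|R(y)-R(y')\|\le C\delta\varepsilon\|\nabla(y-y')\|,\qquad\|R(y)\|_\infty\le C\delta\varepsilon^{1+d/2}\|\nabla y\|.\tag{3.4}$$

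Below, $y$ follows the slice regime up to a deterministic time, possibly $0$, and the frame regime afterwards. The constants do not depend on that time.

LEMMA 3.1. *If $y(0)=0$, then for $s,\bar s\ge0$,*

$$\mathbb E\|y(s)\|^2\le\frac{CN}{\beta\lambda_2},\qquad\mathbb E\int_s^{s+\bar s}(y,A_\varepsilon y)\le\frac{CN}{\beta}\Big(\frac1{\lambda_2}+\bar s\Big).\tag{3.5}$$

*In particular, $\int\|y\|^2d\nu\le CN/(\beta\lambda_2)$. For every deterministic $y(0)$, and some $k\asymp\beta\lambda_2$,*

$$\mathbb P\Big(\sup_{s\le\bar s}\|y(s)\|^2\ge v\Big)\le e^{-kv}\big(e^{k\|y(0)\|^2}+\bar se^{CN}\big).\tag{3.6}$$

PROOF. By (3.1), the drift of $Y=\|y\|^2$ is at most

$$2dN/\beta-(y,A_\varepsilon y)\le2dN/\beta-c_1\lambda_2Y.$$

This gives (3.5). The quadratic variation of $Y$ grows at rate at most $8Y/\beta$. For $k=c_1\beta\lambda_2/8$, the drift of $e^{kY}$ is therefore at most $ke^{kY}(2dN/\beta-c_1\lambda_2Y/2)\le e^{CN}$. Optional stopping gives (3.6). □

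3.2. *Estimates for a single bond.* For the rest of Section 3 we are in the lattice setting. The following deterministic proposition is proved in Section 5.

PROPOSITION 3.2. *There are $\delta_1,C>0$ with the following property. Let $u$ solve*

$$\partial_su+\nabla^*(K\nabla u+f)=g\tag{3.7}$$

*on $Z\times J$, where $J=[s_0-L^2,s_0]$ and $f,g$ are square integrable.*

(i) *If $|f|\le\delta_1|\nabla u|$ pointwise, then*

$$\|\nabla u(s_0)\|_\infty^2\le C\int_J\big(\varepsilon^2\|\nabla u\|^2+\|g\|^2\big)\,ds.$$

(ii) *If $f(b)=\Phi_{e_b}(\nabla u(b))+\gamma(b)$, where the $\Phi_e$ are $\delta_1$-Lipschitz and vanish at $0$, then*

$$\|\nabla u(s_0)\|_\infty\le C\Big\{\Big(\varepsilon^\kappa\int_J\|\nabla u\|^2ds\Big)^{1/2}+\log L\,\sup_J\|\gamma\|_\infty+L\sup_J\|g\|_\infty\Big\}.$$

Part (ii) loses a logarithm. We can afford this because it will be applied to the mean of $y$, for which $\gamma$ is of order $\beta^{-1}$.

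LEMMA 3.3. *Let $\beta>0$, $0<v\le1$, and let $y(0)$ be deterministic with $\|\nabla y(0)\|\le cv$. For all $s_1,\bar s\ge0$,*

$$\mathbb P\Big(\sup_{s_1\le s\le s_1+\bar s}\|\nabla y(s)\|_\infty>v\Big)\le CN(1+\bar s)e^{-c\beta v^2}.\tag{3.8}$$

*The same bound holds for the frame regime with initial law $\nu$.*

PROOF. *Step 1: dependence on the data.* The noise is additive and the drift is Lipschitz, so (3.2) can be solved for each continuous path $W$, continuously in the data. Let $y,y'$ be solutions whose initial values differ by $u_0$ and whose driving paths differ by $\int_0^\cdot k\,ds$. Then $u=y-y'$ solves

$$\partial_su+A_\varepsilon u+\nabla^*f+R(y)-R(y')=F,$$

where $|f|\le C\delta|\nabla u|$ and $F=\sqrt{2/\beta}\,\Pi k$.

Extend $u$ to $s<0$ by $e^{sA_\varepsilon}u_0$. The equation holds there without the $f$ and $R$ terms, with $F=2A_\varepsilon u$, and

$$\int_{-\infty}^0\|F\|^2ds=2(u_0,A_\varepsilon u_0)\le C\|\nabla u_0\|^2.$$

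Multiplying the equation by $u$ and using (2.2) and (3.4), we get for small $\delta$

$$\int\big(\varepsilon^2\|\nabla u\|^2+\varepsilon^4\|u\|^2\big)ds\le C\int\|F\|^2ds.$$

Hence $g=F-\varepsilon^2Pu-R(y)+R(y')$ satisfies $\int\|g\|^2\le C\int\|F\|^2$. Proposition 3.2(i) yields

$$\sup_s\|\nabla u(s)\|_\infty\le C\big(\|\nabla u_0\|+\beta^{-1/2}\|k\|_{L^2}\big).\tag{3.9}$$

We may therefore assume that $y(0)=0$.

A continuous Wiener functional that is $\ell$-Lipschitz along the Cameron–Martin space deviates from its mean by more than $v$ with probability at most $2e^{-v^2/2\ell^2}$; see [14]. With $m=\mathbb Ey$, (3.9) thus gives, for every bond and time,

$$\mathbb P(|\nabla y(b)-\nabla m(b)|>v)\le Ce^{-c\beta v^2},\qquad\mathbb E|\nabla y(b)-\nabla m(b)|^2\le C/\beta.\tag{3.10}$$

*Step 2: the mean.* Extend $m$ by zero to negative times. It solves (3.7) with $f=\Phi(\nabla m)+\gamma$, where

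$$\gamma=\mathbb E\Phi(\nabla y)-\Phi(\nabla m),\qquad g=-\varepsilon^2Pm-\mathbb ER(y).$$

Expand $\Phi$ around $\nabla m$. The linear term has mean zero, so $|\gamma|\le C/\beta$ by (3.10). By (2.1), (3.4), (3.5) and (3.10),

$$\varepsilon^\kappa\int_J\|\nabla m\|^2ds\le C/\beta,\qquad L\|g\|_\infty\le C\beta^{-1/2}+C\delta\|\nabla m\|_\infty.$$

Apply Proposition 3.2(ii), take the supremum over $s_0$ in a bounded interval, and absorb the term containing $\delta$. This gives

$$\sup_s\|\nabla m(s)\|_\infty\le C\big(\beta^{-1/2}+\beta^{-1}\log L\big).\tag{3.11}$$

The value of $\delta$ is now fixed.

*Step 3: the supremum in time.* For any fixed $C_2$, (3.8) is trivial in the range $\beta v^2\le C_2\log L$ if $c$ is small, because $N\asymp L^d$. Outside that range, (3.11) is an arbitrarily small multiple of $v$ if $C_2$ is large.

The drift of $\nabla y$ is bounded in the supremum norm by $C\|\nabla y\|_\infty$. By Gronwall's inequality,

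$$\sup_{[s,s+1]}\|\nabla y\|_\infty\le C\|\nabla y(s)\|_\infty+C\beta^{-1/2}\sup_{s'\in[s,s+1]}\Big\|\nabla\int_s^{s'}\Pi\,dW\Big\|_\infty.$$

Each coordinate of the last term is a martingale with quadratic variation at most $2$. Now (3.10) and a union bound over bonds and unit intervals prove (3.8).

For the last assertion, switch regimes at time $s_1$ and let $s_1\to\infty$. The law of $y(s_1)$ tends to $\nu$, and the event in (3.8) is open. □

3.3. *Two-sided bounds.* For the solution of (1.1), let

$$\sigma_v=\inf\{t\ge0:\|\nabla h(x(t))\|_\infty\ge v\}.$$

THEOREM 3.4. *For lattice crystals there are $v_0,c,C>0$ such that the following holds. Let $\beta>0$, $0<v\le v_0$ and $x(0)=z+h_0$, with $h_0\in\mathcal E_1$ and $\|\nabla h_0\|\le cv$. Then, for all $t\ge0$,*

$$\mathbb P(\sigma_v\le t)\le CN(1+\beta t)e^{-c\beta v^2},\qquad\mathbb P(\sigma_v>t)\le\exp\{-cN\lfloor\beta t\rfloor e^{-C\beta v^2}\}.$$

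PROOF. On $\mathcal G$, (2.3) and (2.4) give $\|\nabla h(z+y)\|_\infty\le C\|\nabla y\|_\infty$. The first bound therefore follows from Lemma 3.3 and the representation $\bar x=O(z+y)$.

For the second, choose $cN$ disjoint bonds. Before $\sigma_v$, the length $l_b$ of each lies in $[a-v,a+v]$, and the force on each particle is at most $Cv$. The Itô correction to $l_b$ is nonnegative, so

$$dl_b\ge\sqrt2\,dB_b-C\beta v\,dt.$$

The $B_b$ are independent Brownian motions, because the bonds are disjoint. On $\{\sigma_v>t\}$, each $B_b$ increases by at most $Cv$ over each of $\lfloor\beta t\rfloor$ consecutive intervals of length $1/\beta$. These events are independent, and each fails with probability at least $ce^{-C\beta v^2}$. □

Thus, for fixed $v$, the crystal lasts for a time $e^{c\beta}$ when $\beta\ge C\log L$. For $1\le\beta\le c\log L$, we have $\sigma_v\le1$ with probability tending to one.

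**4. Motion and evaporation of the macroscopic body.**

4.1. *The drift of $\theta(x)$.* Consider the open set

$$\mathcal T=\{\theta(z+h):\theta\in SO(d),\ h\in\mathcal E_1\cap\mathcal G\}\subset\mathcal E.$$

For $x=\theta(z+h)\in\mathcal T$ we have $G(x)=\theta S$, where $S=G(z+h)$ is symmetric. The map $J_S\Omega=\Omega S+S\Omega$ on $\mathfrak{so}(d)$ has a uniformly bounded inverse. Differentiating $G=\theta S$ in the direction $\theta\xi$ gives

$$\theta'[\theta\xi]=\theta\,\Omega(\xi),\qquad h'[\theta\xi]=\xi-\Omega(\xi)(z+h),\qquad\Omega(\xi)=\varepsilon^\kappa J_S^{-1}\sum\xi_i\wedge z_i.\tag{4.1}$$

Define a matrix of one-forms on $\mathcal T$, which we identify with vector fields, by

$$V(x)[\theta\xi]=\varepsilon^\kappa\,\theta\,J_S^{-1}\sum h_i\wedge\xi_i.$$

LEMMA 4.1. *On $\mathcal T$,*

$$\theta'[\operatorname{grad}H]=V[\operatorname{grad}H],\qquad|V|\le C\varepsilon^{\kappa/2}\varrho(h),\qquad|\operatorname{div}V|\le C\varepsilon^\kappa\varrho(h).$$

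PROOF. Let $F=\operatorname{grad}H(z+h)$. Rotation invariance gives $\sum F_i\wedge(z_i+h_i)=0$, that is, $\sum F_i\wedge z_i=\sum h_i\wedge F_i$. This is the first claim. The second is the Cauchy–Schwarz inequality.

For the third, write $V[w]=\varepsilon^\kappa\Psi(G(x))\big[\sum h_i\otimes w_i\big]$, where $\Psi$ has bounded derivatives. By Cauchy–Schwarz, the derivatives falling on $G$ contribute at most $C\varepsilon^{2\kappa}\|z\|\|h\|\le C\varepsilon^\kappa\varrho(h)$ to the divergence. Those falling on $h$ contribute

$$\varepsilon^\kappa\theta J_S^{-1}\sum_\xi\sum_ih'[\theta\xi]_i\wedge\xi_i,$$

where $\xi$ runs over an orthonormal basis adapted to $\mathcal E_1\oplus\mathfrak{so}(d)z$. For $\xi\in\mathcal E_1$ we have $h'[\theta\xi]=\xi$, and the term vanishes. For the remaining $d(d-1)/2$ vectors $\xi=Xz$,

$$\Omega(\xi)=J_S^{-1}J_{Q_\varepsilon}X=X+O(\varepsilon^{\kappa/2}\varrho(h)),$$

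so that $\|h'[\theta\xi]\|\le C\varrho(h)$. □

REMARK 4.1. In contrast with [6, Lemma 4.1], $\theta'[\operatorname{grad}H]$ need not vanish. Take $d=2$, $a=1$ and $a_1<\sqrt3$. Let $z$ be the rhombus with vertices $(\pm\frac12,0)$, $(0,\pm\frac{\sqrt3}2)$, and let

$$h=t\begin{pmatrix}1&1\\3&1\end{pmatrix}z\in\mathcal E_1.$$

The four sides keep their directions, while the short diagonal changes from $(1,0)$ to $(1+t,3t)$. Hence $\sum F_i\wedge z_i=\sum_b\operatorname{grad}U(e_b+\nabla h(b))\wedge e_b$ has exactly one nonzero term for small $t\ne0$. The conclusion of [6, Theorem 4.3] is nevertheless correct, by case (B) below.

4.2. *The rigid body limit.* Put

$$\eta^{(\varepsilon)}(t)=\varepsilon\eta(x(\varepsilon^{-\kappa}t)),\qquad\theta^{(\varepsilon)}(t)=\theta(x(\varepsilon^{-\kappa}t)),$$

where $\theta^{(\varepsilon)}$ is stopped if $\varrho(h(x))$ reaches $\varrho_0$.

THEOREM 4.2. *Let $x(0)=z$ and $\beta=\beta(\varepsilon)\ge1$. Assume one of the following.*

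(A) *The $z^{(\varepsilon)}$ are lattice crystals and $\beta\ge C_*\log(1/\varepsilon)$. Here $C_*$ depends only on $U$, $D$ and the constants in Definition 2.1.*

(B) *The $z^{(\varepsilon)}$ satisfy Assumption II, and*

$$\frac{N+\log\beta}{\beta}\Big(\frac1{\lambda_1^2\lambda_2}+\frac{\varepsilon^{d+4}}{\lambda_2^2}\Big)\longrightarrow0.$$

*Then, for every $T>0$, $\sup_{t\le T\varepsilon^{-\kappa}}\varrho(h(x(t)))\to0$ in probability. Moreover, $(\eta^{(\varepsilon)},\theta^{(\varepsilon)})$ converges in law in $C([0,T],\mathbb R^d\times SO(d))$ to a pair $(\eta,\theta)$ of independent processes. The process $\sqrt{\bar\rho}\,\eta$ is a standard Brownian motion, and*

$$d\theta=\theta\circ d\mathsf m,\qquad\theta(0)=I,\tag{4.2}$$

*where $\mathsf m$ is $\mathfrak{so}(d)$-valued and the $\sqrt{\bar q^k+\bar q^l}\,\mathsf m^{kl}$, $k<l$, are independent standard Brownian motions.*

Conditions (3.6) and (3.8) of [6] imply (1.2). This in turn implies (B), since the bracket in (B) is at most $C(\lambda_1\lambda_2)^{-2}$.

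COROLLARY 4.3. *Under* (A) *or* (B), *the measures $\varepsilon^d\sum\delta_{\varepsilon x_i(\varepsilon^{-\kappa}t)}$ converge in law, as continuous processes for the weak topology, to $\rho(\theta(t)^{-1}(y-\eta(t)))\,dy$.*

PROOF OF THEOREM 4.2. The forces sum to zero. Thus $\eta^{(\varepsilon)}$ is a Brownian motion with variance $t/(\varepsilon^dN)$, independent of the centered process. Only the orientation remains to be studied. Put $\bar t=T\varepsilon^{-\kappa}$ and $\bar s=\beta\bar t/2$. We use the lattice setting in case (A) and the general setting in case (B).

*Step 1: confinement.* Let $y$ and $y^*$ follow the frame regime with the same noise. Take $y(0)=0$, and let $y^*(0)$ have law $\nu$, independently of the noise. By Lemma 3.1, $\sup_{s\le\bar s}(\|y\|^2+\|y^*\|^2)$ is at most of order $(N+\log\beta)/(\beta\lambda_2)$ in probability. In both cases it follows that

$$\frac{\varepsilon}{\sqrt{\lambda_2}}\sup_{s\le\bar s}\{\varrho(y)+\varrho(y^*)\}\to0\ \text{ in probability},\qquad\int\varrho^2d\nu\to0.\tag{4.3}$$

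Recall that $\varepsilon/\sqrt{\lambda_2}\ge c$.

With probability tending to one, $y$, $y^*$ and $h(z+y^*)$ also stay in $\frac12\mathcal G$ up to time $\bar s$. In case (B) this follows from the same estimate and (2.3). In case (A) it follows from Lemma 3.3 with a small fixed $v$, because $N(1+\bar s)e^{-c\beta v^2}\to0$ when $C_*$ is large. The assertion on $\varrho(h(x))$ follows from (2.3).

*Step 2: comparison of the orientations.* Let $u=y-y^*$. Since $(X(y)u,u)=0$, on the event of Step 1 we have

$$|(R(y)-R(y^*),u)|=\varepsilon^2|(X(u)y^*,u)|\le C\varepsilon^2\varrho(y^*)\|Pu\|\|u\|\le\frac{C\varepsilon\varrho(y^*)}{\sqrt{\lambda_2}}(u,A_\varepsilon u).$$

By (3.1) and (4.3), with probability tending to one,

$$\frac12\frac d{ds}\|u\|^2\le-\frac14(u,A_\varepsilon u)\le-c\,\varepsilon\sqrt{\lambda_2}\,\|u\|\|Pu\|,\qquad s\le\bar s.$$

Hence $\varepsilon\sqrt{\lambda_2}\int_0^{\bar s}\|Pu\|\,ds\le C\|y^*(0)\|$. The frames (3.3) satisfy $\frac d{ds}(OO^{*-1})=\varepsilon^2OX(u)O^{*-1}$, so

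$$\sup_{s\le\bar s}|O-O^*|\le C\varepsilon^{2+\kappa/2}\int_0^{\bar s}\|Pu\|\,ds\le\frac{C\varepsilon\varrho(y^*(0))}{\sqrt{\lambda_2}}\longrightarrow0$$

in probability. By (2.3), it suffices to prove the convergence of $\theta(x^*)$, where $x^*$ is the centered solution of (1.1) started from $z+y^*(0)$.

*Step 3: averaging.* Let $\mu=e^{-\beta H}dx$ on $\mathcal E$. This $\sigma$-finite measure is reversible for the centered process. For a smooth compactly supported vector field $Y$, put $\operatorname{div}_\mu Y=\operatorname{div}Y-\beta(Y,\operatorname{grad}H)$. Then

$$\int_0^tY(x)\circ dx=M_t+\frac12\int_0^t\operatorname{div}_\mu Y\,dt',\qquad M_t=\int_0^t(Y,dw).$$

The Stratonovich integral changes sign under time reversal. If $\hat M$ is the corresponding martingale of the path reversed at $\bar t$, we obtain the Lyons–Zheng identity

$$\int_0^t\operatorname{div}_\mu Y\,dt'=-M_t-\hat M_{\bar t}+\hat M_{\bar t-t}.$$

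Doob's inequality gives

$$\mathbb E_\mu\sup_{t\le\bar t}\Big|\int_0^t\operatorname{div}_\mu Y\,dt'\Big|^2\le C\bar t\int|Y|^2d\mu.\tag{4.4}$$

We apply this to the entries of $\psi V$. Here $0\le\psi\le1$ is a rotation invariant cutoff supported in $\mathcal T$ and equal to $1$ where $h\in\frac12\mathcal G$.

The differential of $(\theta,h)\mapsto\theta(z+h)$ at $(I,h)$ is $(\Omega,\xi)\mapsto\Omega(z+h)+\xi$. Its determinant is that of $\Omega\mapsto P\Omega(z+h)$, a constant multiple of $\det J_S\asymp1$. Rotate $x^*(0)$ by an independent uniform rotation. On $\mathcal T$, the resulting law is then comparable, with constants $c$ and $C$, to a multiple of $\mu$. This rotation does not change the norm of the matrix $\int\operatorname{div}_\mu(\psi V)\,dt'$. So (4.4) and Lemma 4.1 give

$$\mathbb E\Big[\sup_{t\le\bar t}\Big|\int_0^t\operatorname{div}_\mu(\psi V)(x^*)\,dt'\Big|^2;\ y^*(0)\in\mathcal G\Big]\le CT\int\varrho^2d\nu\longrightarrow0.$$

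On the event of Step 1 we have $\beta\,\theta'[\operatorname{grad}H]=\operatorname{div}V-\operatorname{div}_\mu(\psi V)$ along the path, and $\int_0^{\bar t}|\operatorname{div}V|\,dt\le CT\sup\varrho(y^*)$. Therefore

$$\sup_{t\le\bar t}\Big|\beta\int_0^t\theta'[\operatorname{grad}H](x^*)\,dt'\Big|\to0\quad\text{in probability}.\tag{4.5}$$

*Step 4: the limit.* In macroscopic time, the martingale part of $G(x^*)$ is a matrix Brownian motion $B$ with independent rows of covariance $Q_\varepsilon$. Write $\theta^*(t)=\theta(x^*(\varepsilon^{-\kappa}t))$, stopped on leaving $\mathcal T$. Then $\tilde B=\int\theta^{*-1}dB$ has the same law as $B$. Itô's formula, the identity $\Theta(\theta G)=\theta\Theta(G)$ and (4.5) give

$$\theta^*(t)=I+\int_0^t\theta^*J_S^{-1}(d\tilde B-d\tilde B^T)+\int_0^t\theta^*\,\Gamma(S,Q_\varepsilon)\,dt'+o(1),$$

uniformly on $[0,T]$ in probability, where

$$\Gamma(S,Q)=\frac12\sum_{j,k,l}Q^{kl}\frac{\partial^2\Theta}{\partial G^{jk}\partial G^{jl}}(S).$$

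The coefficients are bounded, and $S\to\bar Q$ uniformly in probability. Hence the laws are tight, and every limit is an $SO(d)$-valued solution of the linear equation

$$d\theta=\theta\,d\mathsf m+\theta\,\bar\Gamma\,dt,\qquad\bar\Gamma=\Gamma(\bar Q,\bar Q).$$

Here $\mathsf m^{kl}=(\bar B^{kl}-\bar B^{lk})/(\bar q^k+\bar q^l)$, and $\bar B$ has independent rows of covariance $\bar Q$. So $\mathsf m$ has the stated law.

The map $\Theta$ commutes with conjugation by diagonal sign matrices, and these fix $\bar Q$. Thus $\bar\Gamma$ is diagonal. The relation $\theta\theta^T=I$ then forces $\bar\Gamma\,dt=\frac12\,d\mathsf m\,d\mathsf m$, which gives (4.2). □

PROOF OF COROLLARY 4.3. We have $\varepsilon x_i=\eta^{(\varepsilon)}+\theta^{(\varepsilon)}(\varepsilon z_i+\varepsilon h_i)$, and $\varepsilon^d\sum|\varepsilon h_i|\le C\varrho(h)\to0$ uniformly in time, in probability. Test against bounded Lipschitz functions and use Assumption II(ii). □

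4.3. *Evaporation.* Let $\zeta_k$ be the first time at which some particle has more than $k$ others within distance $a_1$. For $r>0$, let $F_r(x)$ be the fraction of particles with $|\varepsilon x_i|\le r$.

THEOREM 4.4. *Let $x(0)=z$ satisfy Assumption II, and let $k=k(\varepsilon)\ge1$ be integers with $4\beta k\|U\|_\infty\le\log(1/\varepsilon)$. For all $r,T,\alpha>0$, with $\bar t=T\varepsilon^{-\kappa}$,*

$$\mathbb P\Big(\zeta_k>\bar t,\ \frac1{\bar t}\int_0^{\bar t}F_r(x(t))\,dt\ge\alpha\Big)\longrightarrow0.$$

PROOF. Let $\mathcal O\subset(\mathbb R^d)^N$ be the open set whose exit time is $\zeta_k$, and now let $\mu=e^{-\beta H}dx$ on $\mathcal O$. Take $\varphi\in C_c^\infty(\mathcal O)$. On its support, the terms of $H$ involving $x_i$ sum to at most $k\|U\|_\infty$ in absolute value. Apply $\sup\varphi^2\le\int|\varphi\varphi'|$ in the first coordinate of $x_i$, integrate, and average over $i$. Since $e^{2\beta k\|U\|_\infty}\le L^{1/2}$, we get

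$$\int F_r\varphi^2d\mu\le2rL^{3/2}N^{-1/2}\|\varphi\|_{L^2(\mu)}\|\operatorname{grad}\varphi\|_{L^2(\mu)}.$$

Consequently, for $q>0$, the Feynman–Kac semigroup with potential $qF_r$, killed at $\zeta_k$, has $L^2(\mu)$ norm at most $\exp(2q^2r^2L^3t/N)$.

On $\mathcal O$, each particle has drift at most $C\log L$, and $\beta|H|\le CN\log L$. Girsanov's formula and the Cauchy–Schwarz inequality give

$$\mathbb E[\varphi(x(1));\zeta_k>1]\le e^{CN\log^2L}\|\varphi\|_{L^2(\mu)},\qquad\varphi\ge0.$$

Up to an event of vanishing probability, $\zeta_k>\bar t$ implies that $x(\bar t)$ lies in $\mathcal O\cap\{\|x\|_\infty\le L^{\kappa+1}\}$. This set has $\mu$-measure at most $e^{CN\log L}$. By the Markov property at time $1$ and Chebyshev's inequality, the probability in the theorem is at most

$$o(1)+\exp\{CN\log^2L+q-q\alpha\bar t+2q^2r^2L^3\bar t/N\}.$$

For $q=\alpha N/(4r^2L^3)$, the exponent is at most $N(C\log^2L-cL^{d-1})$, which tends to $-\infty$. □

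**5. Proof of Proposition 3.2.** Fix $p\in Z$ and put $Z_r=Z\cap B(p,r)$. For a bond field $f$, define

$$|f|_r^2=r^{-d-2}\int_{s_0-r^2}^{s_0}\sum_b|f(b,s)|^2ds,$$

where the sum is over bonds with an endpoint in $Z_r$. For site fields, sum over $Z_r$.

A bond field is *uniform* if it is independent of time and depends only on the direction $e_b$. A matrix $M$ is identified with the uniform field $Me_b$. We consider radii $r_*\le r\le L/r_*$ with $r_*$ large. For these, $|M|_r\asymp|M|$. Also, the sets $LD\cap B(p,3r/4)$ are star-shaped with respect to a ball of radius $cr$, so they are uniformly Lipschitz after scaling. With (2.5), this gives

$$\min_\xi\sum_{Z_{r/2}}|u-\xi|^2\le Cr^2\sum_{b\text{ meeting }Z_r}|\nabla u(b)|^2.\tag{5.1}$$

All constants below are independent of $p$.

LEMMA 5.1. *There is $C_0$ such that, for each $\vartheta\in(0,\frac1{16}]$, there are $r_*$ and $C_\vartheta$ with the following property. If $r_*\le r\le L/r_*$ and* (3.7) *holds on $Z_r\times[s_0-r^2,s_0]$, then some matrix $M$ satisfies $|M|\le C_0|\nabla u|_r$ and*

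$$|\nabla u-M|_{\vartheta r}\le C_0\vartheta|\nabla u|_r+C_\vartheta(|f|_r+r|g|_r).$$

PROOF. Suppose that, for some $\vartheta$, there is a counterexample with $r_*=C_\vartheta=j$ for every $j$. Normalize it by $|\nabla u|_r=1$. The failure of the choice $M=0$ shows that $|f|_r+r|g|_r\to0$. Also $r\to\infty$ and $r/L\to0$.

*Step 1: the continuum limit.* Along a subsequence, $(LD-p)/r$ converges locally to a set $\mathbb H$, which is $\mathbb R^d$ or a half-space whose closure contains $0$. Let

$$u_j(\xi,t)=r^{-1}\mathcal Iu(p+r\xi,s_0+r^2t).$$

Extend $u_j$ to the ball $B_{3/4}$ by uniformly bounded $H^1$ extension operators that preserve constants. By (2.5), $\partial u_j$ is bounded in $L^2$.

For $\psi\in C_c^\infty(\mathbb H\cap B_{3/4})$, (3.7) bounds in $L^2(-1,0)$ the time derivative of

$$r^{-d-1}\sum_{q\in Z}u(q,s_0+r^2t)\,\psi((q-p)/r).$$

Using one nonnegative $\psi$ and Poincaré's inequality, we see that $u_j$ is bounded in $L^2$ after a constant vector is subtracted. Using all $\psi$, the Aubin–Lions argument gives a subsequence with $u_j\to\bar u$, weakly in $L^2H^1$ and strongly in $L^2((\mathbb H\cap B_{3/4})\times(-1,0))$. By Sobolev's inequality, the shrinking layer near $\partial\mathbb H$ carries no $L^2$ mass in the limit.

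For each direction $e$, regard $\nabla u$ as a step function of $\xi$, equal to zero where the bond is absent. These functions are bounded in $L^2$, and their supports shrink to $\bar{\mathbb H}$. Inside $\mathbb H$ they converge in distributions to $\partial_e\bar u$. So they converge weakly to $1_{\mathbb H}\partial_e\bar u$, and

$$\iint_{\mathbb H}\Big\{(\bar u,\partial_t\psi)-\sum_e(K_e\partial_e\bar u,\partial_e\psi)\Big\}=0,\qquad\psi\in C_c^\infty(B_{3/4}\times(-1,0);\mathbb R^d).$$

This is a parabolic system with constant coefficients and the natural boundary condition on a flat boundary. Since

$$\sum_e(K_eMe,Me)\ge c|\operatorname{sym}M|^2,\tag{5.2}$$

Korn's inequality gives the Caccioppoli inequality. Difference quotients then bound all tangential and time derivatives. The equation bounds the normal derivatives, because (5.2) makes

$$\mathsf K_n=\sum_e(e,n)^2K_e$$

uniformly positive definite for unit vectors $n$. Thus $\bar u$ is smooth on $\overline{\mathbb H\cap B_{1/2}}\times[-\frac12,0]$. Its first and second derivatives there are bounded by a constant independent of $\vartheta$ and of the sequence. We extend it smoothly across $\partial\mathbb H$.

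*Step 2: strong convergence of gradients.* Put

$$\hat u(q,s)=r\,\bar u\big((q-p)/r,(s-s_0)/r^2\big),\qquad w=u-\hat u.$$

Then $r^{-1}|w|_{r/2}\to0$, and the rescaled $\nabla w$ tends weakly to $0$. Let $\zeta$ be a rescaled smooth cutoff that equals $1$ on the cylinder of radius $r/4$ and vanishes near the parabolic boundary of the cylinder of radius $r/2$.

Test (3.7) with $\zeta^2w$ and substitute $u=\hat u+w$. The terms containing $f$, $g$, $\partial_s\hat u$ or a derivative of $\zeta$ are $o(r^{d+2})$. So is the term containing $K\nabla\hat u$, by weak convergence. Dropping the nonnegative term $\frac12\|\zeta w(s_0)\|^2$, we get

$$\int(\zeta w,A\zeta w)\,ds=o(r^{d+2}).$$

By (2.2) and Lemma 2.1, $\|\nabla\varphi\|^2\le C(\varphi,A\varphi)+C\varepsilon^2\|\varphi\|^2$ for every field $\varphi$. Hence $|\nabla w|_{r/8}\to0$.

Take $M=\partial\bar u(0,0)$. Then $|M|\le C$ and $|\nabla u-M|_{\vartheta r}\le C\vartheta+o(1)$. For $C_0>C$ this is a contradiction. □

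Affine maps do not solve the homogeneous equation near the surface. The next lemma shows that the resulting error is summable over scales. Put

$$\mathsf E(r)=\min_M|\nabla u-M|_r,\qquad\omega(r)=(1/r+r/L)^{1/2}.$$

LEMMA 5.2. *There are $\vartheta\in(0,1)$, $r_*$ and $C$ such that, for $r_*\le r\le L/r_*$, every solution of* (3.7) *and every uniform field $f^0$ satisfy*

$$\mathsf E(\vartheta r)\le\tfrac14\mathsf E(r)+C\Delta,\qquad\Delta=|f-f^0|_r+r|g|_r+\omega(r)\big(|\nabla u|_r+|f^0|\big).$$

PROOF. For a matrix $M$, the function $w=u-Mz$ solves

$$\partial_sw+\nabla^*(K\nabla w+f-f^0+\tau)=g,\qquad\tau_e=K_eMe+f^0_e.\tag{5.3}$$

We claim that there are a matrix $M$ and a bond field $\tau'$ such that $\nabla^*\tau'=\nabla^*\tau$ on $Z_{r/8}$ and

$$|\nabla u-M|_r\le C(\mathsf E(r)+\Delta),\qquad|\tau'|_{r/8}\le C\Delta.\tag{5.4}$$

Given the claim, apply Lemma 5.1 to $w$ at radius $r/8$ with ratio $8\vartheta$. It gives $\mathsf E(\vartheta r)\le C\vartheta\mathsf E(r)+C'_\vartheta\Delta$, and a small $\vartheta$ completes the proof.

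Let $M_0$ attain $\mathsf E(r)$, and let $\tau^0$ be the corresponding field in (5.3). Then $|\tau^0|\le C(|\nabla u|_r+|f^0|)$. If $\operatorname{dist}(p,\partial(LD))\ge r/4$, uniform fields have zero divergence on $Z_{r/8}$, and we take $M=M_0$ and $\tau'=0$.

Otherwise, choose a half-space $\mathbb H$, with outer normal $n$, such that inside $B(p,r)$ the set $LD$ contains $\mathbb H$ and lies within $Cr^2/L$ of it. For $\varphi$ supported in $Z_{r/2}$, let $\mathsf b(\varphi)$ be the integral of $\mathcal I\varphi$ over $\partial\mathbb H$, divided by the volume of a cell. Then, for each direction $e$,

$$\Big|\sum_{b:\,e_b=e}\nabla\varphi(b)-(e,n)\,\mathsf b(\varphi)\Big|\le C\omega(r)r^{d/2}\|\nabla\varphi\|.\tag{5.5}$$

To see this, note that the mean of $\partial_{\mathsf a_k}\mathcal I\varphi$ over an inner cell is the mean of the differences along its edges of direction $\mathsf a_k$. A difference along $\mathsf a_k-\mathsf a_l$ is the difference of two edge differences. Sum over cells and use the divergence theorem in $\mathbb H$. By (2.5), the error is at most $C\sum|\nabla\varphi|$ over the bonds within $C(1+r^2/L)$ of $\partial\mathbb H$. At most $Cr^d\omega(r)^2$ such bonds contribute, and (5.5) follows by Cauchy–Schwarz.

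We next bound the traction $\mathsf t=\sum_e(e,n)\tau^0_e$. Choose a scalar function $\psi$ supported in $Z_{r/2}$ with

$$|\psi|+r|\nabla\psi|\le C,\qquad\sum\psi=0,\qquad\mathsf b(\psi)\ge cr^{d-1}.$$

A bump centered on $\partial\mathbb H$ minus an interior bump will do. Test (5.3), for $M=M_0$, with $\psi$ times a bump in time of width $r^2$. Integrate the time derivative by parts and bound it by (5.1), which applies because $\sum\psi=0$. Use (5.5) for the term containing $\tau^0$. After division by $r^{d+1}$, we obtain

$$|\mathsf t|\le C(\mathsf E(r)+\Delta).$$

Now set $M=M_0-(\mathsf K_n^{-1}\mathsf t)\otimes n$. The first bound in (5.4) holds. The new field $\tau$ satisfies $|\tau|\le C|\tau^0|$ and $\sum_e(e,n)\tau_e=0$. By (5.5),

$$|(\tau,\nabla\varphi)|\le C\Delta\,r^{d/2}\|\nabla\varphi\|$$

for all $\varphi$ supported in $Z_{r/8}$. The Riesz representation theorem provides $\tau'$. □

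PROOF OF PROPOSITION 3.2. Let $b$ be a bond at $p$. Taking the gradient of (3.7) bounds $\partial_s\nabla u(b)$ by nearby values of $\nabla u$, $f$ and $g$. So, for $r\ge r_*$ in a bounded range,

$$|\nabla u(b,s_0)|\le\int_{s_0-1}^{s_0}\big(|\nabla u(b)|+|\partial_s\nabla u(b)|\big)ds\le C\big(|\nabla u|_r+|f|_r+|g|_r\big).\tag{5.6}$$

(i) Put $\phi(r)=r^{d/2}|\nabla u|_r$. Lemma 5.1 gives

$$\phi(\vartheta r)\le(C\vartheta^{d/2}+C_\vartheta\delta_1)\phi(r)+C_\vartheta\Big(\int_J\|g\|^2ds\Big)^{1/2}.$$

Choose $\vartheta$, and then $\delta_1$, so that the first bracket is at most $\frac12$. Iterate from $r=L/r_*$, where $\phi(r)^2\le C\varepsilon^2\int_J\|\nabla u\|^2ds$, down to a bounded radius. Then apply (5.6).

(ii) Take $\vartheta$ and $r_*$ from Lemma 5.2, and let $\ell\ge r_*$. Consider the radii $r_k=\vartheta^kL/\ell$, $k\ge0$, that are at least $\ell$. There are at most $C\log L$ of them, and $\sum\omega(r_k)\le C\ell^{-1/2}$.

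Let $M_k$ attain $\mathsf E(r_k)$, and take $f^0_e=\Phi_e(M_ke)$. Then

$$|f-f^0|_{r_k}\le\delta_1\mathsf E(r_k)+C\sup|\gamma|,\qquad|f^0|\le C|\nabla u|_{r_k}.$$

Write $\mathsf M=\max_k|\nabla u|_{r_k}$. For small $\delta_1$, summing Lemma 5.2 over $k$ gives

$$\sum_k\mathsf E(r_k)\le C\big\{|\nabla u|_{r_0}+\log L\,\sup|\gamma|+L\sup|g|+\ell^{-1/2}\mathsf M\big\}.$$

Since $|M_{k+1}-M_k|\le C(\mathsf E(r_k)+\mathsf E(r_{k+1}))$, we also have

$$\mathsf M\le C\Big(|\nabla u|_{r_0}+\sum_k\mathsf E(r_k)\Big).$$

These constants do not depend on $\ell$, so a large fixed $\ell$ absorbs the term $\ell^{-1/2}\mathsf M$. Finally, $|\nabla u|_{r_0}^2\le C\varepsilon^\kappa\int_J\|\nabla u\|^2ds$, and (5.6) at the smallest $r_k$ completes the proof. □

**6. Final remarks.**

6.1. The constants in the two bounds of Theorem 3.4 do not match, and we do not identify a critical value of $\beta/\log(1/\varepsilon)$. Between Theorems 4.2 and 4.4 there may be a regime in which the body stays together but changes shape by surface diffusion.

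6.2. Assumption I allows thermodynamically unstable potentials, for which particles may collapse into dense clusters. This is one reason for the time $\zeta_k$ in Theorem 4.4. We have not shown that it can be removed for stable potentials.

6.3. The logarithmic condition is proved for lattice crystals with $C^2$ shape. Smoothness of the shape enters through the summability of $\omega(r_k)$ and the flat limit in Lemma 5.1. For shapes with corners, or crystals with defects, we obtain only the polynomial condition (B).
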